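\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator*{\ave}{ave}

\title{Local Partial Autocorrelation and the Limits of Nonstationary Forecasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonstationary series can be forecast well only if its dependence can be learnt before it changes. This article determines when that is possible, without rescaled time, a generating model, mixing conditions or bounds on the spectrum. Let $I$ be the information between past and future, a sum over the local partial autocorrelations. Let $v$ be the squared Fisher--Rao distance, per observation, between the covariance structure and its one-step shift. Over sufficiently long horizons, and for small $vI^2$, the minimax forecasting regret under the logarithmic score has exact order $(vI^2)^{1/5}$, uniformly in both quantities. The regret can be made to vanish if and only if $vI^2\to0$. We also find the exact order for every decay profile of the partial autocorrelations. A single mixture of windowed least squares autoregressions attains all these rates. The proofs rest on two determinant inequalities that are free of condition numbers.
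\end{abstract}

\section{Introduction}

The usual way to forecast a nonstationary series is to fit a stationary autoregression to its recent past. The order must be large enough to capture the dependence. The window must be long enough to estimate that many coefficients, yet short enough for them to stay nearly constant. This conflict underlies the uncertainty principle of Priestley (1965) and the engineering notion of an underspread process (Matz and Hlawatsch, 2006).

Statistical theory has mostly approached the problem through the locally stationary models of Dahlhaus (1997) and Nason et al.\ (2000). Building on D\'egerine and Lambert-Lacroix (2003), Killick et al.\ (2020) developed estimators of the local partial autocorrelation function in the wavelet model. They recommended a windowed estimator, and identified window selection and forecasting as directions for further work. Killick et al.\ (2023) use that estimator to choose a forecasting order. Ding and Zhou (2024) study inference for the function, and Kley et al.\ (2019) choose orders and windows by validation.

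The closest optimality results are the following. Giraud et al.\ (2015) and Roueff and Sanchez-Perez (2018) obtain adaptive minimax forecasts for uniformly stable time-varying autoregressions of fixed order. Ding and Zhou (2023) allow a growing order, assuming that the covariance eigenvalues are bounded away from zero and that the covariances decay summably. In these theories the conditioning of the process is absorbed into constants, so they do not say how much change can be tolerated at a given strength of dependence. Model-free bounds for online regression exist (Jacobsen and Cutkosky, 2024), but they are expressed through a comparison path of coefficients. They leave open when a good path exists.

This article gives a quantitative answer in terms of the covariance structure alone. Theorem~\ref{thm:approx} shows that a nearly shift-invariant series with small high-lag partial autocorrelations is predicted well, throughout a window, by one fixed autoregression. Theorem~\ref{thm:upper} shows that recursive least squares learns this autoregression, assuming only finite variances and a mild entropy condition. Theorem~\ref{thm:minimax} shows that the resulting rates are minimax, with no logarithmic gap. None of the constants involves an eigenvalue of a covariance matrix.

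\section{Memory and Nonstationarity without a Model}\label{sec:2}

Below, $c$ and $C$ denote positive constants that may change from line to line and are absolute unless otherwise stated. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\ave$ for an arithmetic mean.

\subsection{The local partial autocorrelation function and memory}

Let $\{X_t\}_{t\in\Z}$ have mean zero and finite variances. Let $\sigma^2_{t,k}$ be the mean squared error of the best linear predictor of $X_t$ from its $k$ predecessors. Let $\hat X_t$ be the best linear predictor from the whole past, with mean squared error $\sigma_t^2$. We assume throughout that $\sigma_t>0$.

The local partial autocorrelation $q(t,\tau)$ is the partial correlation of $X_t$ and $X_{t-\tau}$ given the intervening values. Up to indexing, it is the function $q_T$ of Killick et al.\ (2020). Since $\sigma^2_{t,\tau}=\sigma^2_{t,\tau-1}\{1-q(t,\tau)^2\}$, the cost of ignoring the lags beyond $k$ is
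\[
m_t(k)=\log(\sigma^2_{t,k}/\sigma_t^2)=-\sum_{\tau>k}\log\{1-q(t,\tau)^2\}.
\]

\begin{definition}
For $k\ge1$, the \emph{tail} and the \emph{memory} of the series are
\[
\mu_k=\sup_s\frac1k\sum_{j=0}^{k-1}m_{s+j}(k),\qquad
I_k=\sup_s\sum_{j=0}^{k-1}m_{s+j}(j),
\]
and $I_\infty=\sup_kI_k$.
\end{definition}

For a Gaussian series, the sum defining $I_k$ is twice the mutual information between $(X_t)_{t<s}$ and the next $k$ values. For a stationary series, $I_\infty=-\sum_\tau\tau\log\{1-q(\tau)^2\}$; see Bingham (2012). As $m_t(k)$ is nonincreasing in $k$,
\begin{equation}\label{eq:muI}
\mu_k\le I_k/k.
\end{equation}
Sharan et al.\ (2018) use mutual information in the same way to justify short-memory prediction.

\subsection{The rate of change}

For positive definite matrices $A$ and $B$, put $d(A,B)=(\sum_i\log^2\lambda_i)^{1/2}$, where the $\lambda_i$ are the eigenvalues of $A^{-1}B$. This is the geodesic distance for the length element $\|A^{-1/2}\,\mathrm{d}A\,A^{-1/2}\|_F$, a multiple of the Fisher--Rao metric on centred Gaussian laws. It is invariant under congruence and satisfies
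\begin{equation}\label{eq:emi}
\|\log A-\log B\|_F\le d(A,B);
\end{equation}
see Bhatia (2007, Section 6.1). Measuring the straight segment from $A$ to $B$ gives
\begin{equation}\label{eq:segment}
d(A,B)\le\|A-B\|_F/\alpha\quad\text{if }A,B\succeq\alpha\,\Id .
\end{equation}

\begin{definition}
Let $\Gamma_s^k$ be the covariance matrix of $(X_s,\dots,X_{s+k-1})$. The \emph{rate of change} of the series is
\[
v_k=\sup_s\max_{j\le k}\frac1j\,d(\Gamma_s^j,\Gamma_{s+1}^j)^2,\qquad v_\infty=\sup_kv_k .
\]
\end{definition}

Thus $v_\infty=0$ exactly when the series is second-order stationary. For a Gaussian series, $d^2$ is at most twice the symmetrised Kullback--Leibler divergence between a stretch of the series and its shift. Write $D_s^k=\log\det\Gamma_s^k$. Cholesky factorisation and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:D}
D_s^k=\sum_{j=0}^{k-1}\log\sigma^2_{s+j,j},\qquad |D_{s+1}^k-D_s^k|\le k\sqrt{v_k}.
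\end{equation}

\subsection{Approximation by one autoregression on a window}

It is tempting to freeze the best predictor at one time and reuse it nearby. A direct bound on its error then grows exponentially with the distance $d$ travelled, because a few directions may change much faster than the rest. Least squares averages covariance matrices over the window instead. The next inequality bounds the cost of this averaging quadratically, whatever the dimension or conditioning.

\begin{proposition}\label{prop:jensen}
For positive definite matrices $A_1,\dots,A_N$ of any common size,
\[
0\le\log\det\big(\ave_sA_s\big)-\ave_s\log\det A_s
\le4\Big\{\sum_{s=1}^{N-1}d(A_s,A_{s+1})\Big\}^2 .
\]
\end{proposition}
\begin{proof}See Section~\ref{pf:jensen}.\end{proof}

For scalars this follows from Hoeffding's lemma. Applied to the matrices $\Gamma_s^{2K}$, it gives our first main result.

\begin{theorem}\label{thm:approx}
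Let $\J$ consist of $N\ge K\ge1$ consecutive times, and let $\bar\sigma_\J^2$ be the geometric mean of $\sigma_t^2$ over $\J$. Then
\[
V_\J:=\min_{a\in\R^{2K}}\ \ave_{t\in\J}\E\Big(X_t-\sum_{i=1}^{2K}a_iX_{t-i}\Big)^2
\]
satisfies
\[
0\le\log(V_\J/\bar\sigma_\J^2)\le2\mu_K+4K/N+35N^2v_{2K}.
\]
\end{theorem}
\begin{proof}See Section~\ref{pf:approx}.\end{proof}

\section{Windowed Forecasting}\label{sec:3}

\subsection{Regret and the sample covariance matrix}

A \emph{forecaster} $f$ is a conditional density for $(X_1,\dots,X_n)$ given $(X_t)_{t\le0}$. Equivalently, it is a sequence of one-step predictive densities. Its regret per observation is
\[
R_n(f,X)=\frac1n\Big\{-\E\log f(X_1,\dots,X_n\mid X_t,\ t\le0)-\frac12\sum_{t=1}^n\log(2\pi e\sigma_t^2)\Big\}.
\]
The benchmark is the forecast $N(\hat X_t,\sigma_t^2)$ of an oracle who knows every covariance. For a Gaussian series, $R_n$ is the mean Kullback--Leibler divergence between the true and the forecast conditional laws. By Pinsker's inequality, prediction intervals then have mean conditional coverage error at most $(R_n/2)^{1/2}$.

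Our only distributional assumption says that nonlinear prediction is not arbitrarily better than linear prediction. Here $h$ denotes differential entropy and $\kappa\ge0$.

\medskip\noindent
\textbf{Condition (E).} Every finite stretch of the series has a density, and
\[
h(X_t\mid X_{t-1},\dots,X_{t-k})\ge\tfrac12\log(2\pi e\sigma_t^2)-\kappa\quad\text{for all $t$ and all $k\ge0$.}
\]

Gaussian series satisfy (E) with $\kappa=0$. It also holds whenever the variables $(X_t-\hat X_t)/\sigma_t$ are independent of the past and have a common law of finite entropy.

Analyses of least squares usually bound the smallest eigenvalue of a sample covariance matrix. We need only its determinant.

\begin{proposition}\label{prop:gram}
Assume (E). Let $k$ be even, and let $\J$ consist of $N\ge k$ consecutive times, with $N^2v_k\le1$. Put $x_t=(X_{t-1},\dots,X_{t-k})^T$ and $G=\sum_{t\in\J}x_tx_t^T$. Then, for every $t\in\J$,
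\[
\big|\E\log\det G-k\log N-D_t^k\big|\le C\{(1+\kappa)k+I_{2k}\}.
\]
\end{proposition}
\begin{proof}See Section~\ref{pf:gram}.\end{proof}

\subsection{The windowed forecaster}

Fix positive integers $K$ and $L$ with $4K\le L\le n$, and take $k=2K$ in $x_t$. Split $\{1,\dots,n\}$ into consecutive blocks $B_1,\dots,B_J$ of length $L$, except that the last has length in $[L,2L)$. Put $B_0=\{1-L,\dots,0\}$ and $N_j=|B_j|$. For $t\in B_j$, let $y_j$ have entries $X_t$ and let $Z_j$ have rows $x_t^T$. Write $G_j=Z_j^TZ_j$.

\begin{definition}
Let $b_0$ be the least squares coefficient vector on $B_0$. Put $\lambda_1=K/L$, and $\lambda_j=1/4$ for $j\ge2$. Let $b_j$ attain
\[
Q_j=\min_b\big\{\|y_j-Z_jb\|^2+\lambda_j\|Z_{j-1}(b-b_{j-1})\|^2\big\}.
\]
For $\eta>0$, set
\[
g_j(y_j;\eta)=(2\pi\eta)^{-N_j/2}
\Big\{\frac{\det(\lambda_jG_{j-1})}{\det(G_j+\lambda_jG_{j-1})}\Big\}^{1/2}e^{-Q_j/(2\eta)}.
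\]
Let $\varpi$ be the probability on $\Z$ proportional to $(1+|z|)^{-2}$, and put $z_0=0$. The \emph{windowed forecaster} is
\[
f^{K,L}=\sum_{z_1,\dots,z_J\in\Z}\ \prod_{j=1}^J\varpi(z_j-z_{j-1})\,g_j\big(y_j;e^{z_j/\sqrt L}\big).
\]
\end{definition}

The function $g_j$ is the Gaussian AR$(k)$ likelihood with innovation variance $\eta$, integrated against the prior $N(b_{j-1},\eta(\lambda_jG_{j-1})^{-1})$. It is therefore a conditional density for $y_j$ given the past, and $f^{K,L}$ is a forecaster. Its point forecasts come from recursive least squares with a form of covariance resetting (Goodwin and Sin, 1984). The sum over $z$ is a one-dimensional filter that tracks the variance. Analysing such mixtures through log determinants is standard in online regression (Vovk, 2001; Azoury and Warmuth, 2001).

\begin{theorem}\label{thm:upper}
There is an absolute constant $c_0>0$ with the following property. Assume (E), choose units so that $\var X_0=1$, and suppose that $\delta:=\mu_K+K/L+L^2v_{2K}\le c_0$. Then
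\begin{equation}\label{eq:oracle}
R_n(f^{K,L},X)\le C\Big\{\mu_K+L^2v_{2K}+\frac{(1+\kappa)K+I_{4K}}{L}+\frac{K\log(L/K)}{n}\Big\}.
\end{equation}
\end{theorem}
\begin{proof}See Section~\ref{pf:upper}.\end{proof}

The four terms are the costs of truncation, change, estimation and starting up.

\subsection{Choice of order and window}

Let $f^*$ be the mixture of the $f^{K,L}$ over all powers of two with $4K\le L\le n$, with weights proportional to $1/(KL)$. Then $f^*\ge f^{K,L}/(4KL)$, and $\log(4KL)\le CK\log(L/K)$. Hence $f^*$ satisfies \eqref{eq:oracle} simultaneously for all such pairs with $\delta\le c_0$. It has no tuning parameters, and it uses at most $2n$ observations before time one.

\subsection{The minimax regret}

Fix $\kappa\ge0$ and $v>0$. Consider series that satisfy (E), $\var X_0=1$ and $v_\infty\le v$. Among these we define two kinds of class, each with an associated rate $\rho$.
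\begin{enumerate}
\item For $I\ge1$, the class $\mathcal C(v,I)$ requires $I_\infty\le I$. Its rate is
\[
\rho=(vI^2)^{1/5}.
\]
\item For a nonincreasing sequence $\phi\ge0$ with $1\le\phi(0)<\infty$, the class $\mathcal D(v,\phi)$ requires $m_t(k)\le\phi(k)$ for all $t$ and all $k\ge0$. Its rate is
\[
\rho=\min_{k\ge1}\big\{\phi(k)+(k^2v)^{1/3}\big\}.
\]
\end{enumerate}
In both cases put $L_*=(\rho/v)^{1/2}$ and $K_*=\rho L_*$.

\begin{theorem}\label{thm:minimax}
Let $\mathcal F$ be either class. There are constants $c,C>0$, depending only on $\kappa$ and, for $\mathcal D$, on $\phi(0)$, such that if $\rho\le c$ and $n\ge CL_*\log(1/\rho)$, then
\[
c\rho\le\inf_f\sup_{X\in\mathcal F}R_n(f,X)\le\sup_{X\in\mathcal F}R_n(f^*,X)\le C\rho .
\]
The lower bound holds already for the Gaussian members of $\mathcal F$. The rate is attained with $K\asymp K_*$ and $L\asymp L_*$.
\end{theorem}
\begin{proof}See Sections~\ref{pf:lower} and~\ref{pf:minimax}.\end{proof}

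The constants do not depend on $I$, so the theorem gives a sharp form of the uncertainty principle for forecasting.

\begin{corollary}
Let $v>0$ and $I\ge1$ depend on $n$, with $I/n\to0$. The minimax regret over $\mathcal C(v,I)$ tends to zero if and only if $vI^2\to0$.
\end{corollary}
\begin{proof}
Here $L_*=I/\rho^2$, and the classes increase with $v$. The minimax regret is nonnegative, since they contain Gaussian white noise. If $\rho\to0$, choose $\rho'\ge\rho$ tending to zero so slowly that $I(\rho')^{-2}\log(1/\rho')=o(n)$. Then apply the upper bound to $\mathcal C((\rho')^5/I^2,I)$. Otherwise $\rho\ge\rho'$ along a subsequence, for a fixed $\rho'\in(0,c]$, and the lower bound for that class applies.
\end{proof}

\section{The Rates in Particular Cases}

\subsection{Locally stationary series}

Suppose that the covariance operator $\{\gamma(t,u)\}$ has spectrum in a fixed interval $[\alpha,\alpha']\subset(0,\infty)$. Suppose also that, as $T\to\infty$,
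\begin{align*}
\sup_t\sum_u\{\gamma(t+1,u+1)-\gamma(t,u)\}^2&=O(T^{-2}),\\
\sum_{\tau\ge1}\tau\sup_t\gamma(t,t+\tau)^2&=O(1).
\end{align*}
The first condition expresses Lipschitz change in rescaled time $t/T$. By \eqref{eq:segment}, it gives $v_\infty=O(T^{-2})$. By the second, the canonical correlations $r_i$ between past and future satisfy $\sum r_i^2=O(1)$. Since also $1-r_i^2\ge\alpha/\alpha'$, we have $-\sum\log(1-r_i^2)=O(1)$, that is, $I_\infty=O(1)$.

With $n=T$, the regret is therefore $O(T^{-2/5})$, using order $T^{2/5}$ and window $T^{4/5}$. For the profile $\phi(k)\asymp(1+k)^{-\beta}$ and $v\asymp T^{-2}$, the minimax rate is $T^{-2\beta/(3\beta+2)}$. For a fixed finite order it is $T^{-2/3}$, which agrees with the Lipschitz rate of Giraud et al.\ (2015) for squared error.

\subsection{A persistent signal in changing noise}

Let $X_t=Y_t+s_t\xi_t$, where $Y$ is a stationary Gaussian series and $\xi$ is independent standard Gaussian white noise. Suppose that $|\log(s_{t+1}^2/s_t^2)|\le\sqrt v$. Then
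\[
e^{-\sqrt v}\,\Gamma_t^k\preceq\Gamma_{t+1}^k\preceq e^{\sqrt v}\,\Gamma_t^k,
\]
so $v_\infty\le v$ whatever the spectrum of $Y$. By the data processing inequality, $I_k$ is no larger for $X$ than for $Y$.

If $Y$ is AR(1) with coefficient $a$, then $I_\infty\le-\log(1-a^2)$. Approaching the unit root therefore costs only a logarithm. If $Y$ is fractionally integrated noise, then $q(\tau)=O(1/\tau)$ (Hosking, 1981), so $I_k=O(\log k)$. Theorem~\ref{thm:upper} and \eqref{eq:muI} then give long-run regret $O[\{v\log^2(1/v)\}^{1/5}]$, even when the spectrum is unbounded.

\section{Discussion}

Two quantities computed from the covariances determine, up to constants, how well a nonstationary series can be forecast in the worst case. The results support the use of windows and local partial autocorrelations well beyond the models for which they were introduced. Over the classes considered, no method improves on a mixture of windowed autoregressions by more than a constant factor.

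The regret here is a time average of the logarithmic score, and we make no claim about a single forecast. The rate of change involves first differences and a supremum over time. It therefore does not exploit higher-order smoothness, as Roueff and Sanchez-Perez (2018) and Ding and Zhou (2023) do, and it is not designed for isolated breaks. Treating those features without spectral bounds, and extending the theory to vector series, are natural next steps.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Azoury, K. and Warmuth, M. (2001). Relative loss bounds for on-line density estimation with the exponential family of distributions. \emph{Mach. Learn.} 43, 211--246.

Bhatia, R. (2007). \emph{Positive Definite Matrices}. Princeton University Press.

Bingham, N. (2012). Szeg\H{o}'s theorem and its probabilistic descendants. \emph{Probab. Surv.} 9, 287--324.

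Dahlhaus, R. (1997). Fitting time series models to nonstationary processes. \emph{Ann. Statist.} 25, 1--37.

D\'egerine, S. and Lambert-Lacroix, S. (2003). Characterization of the partial autocorrelation function of nonstationary time series. \emph{J. Multivariate Anal.} 87, 46--59.

Ding, X. and Zhou, Z. (2023). Auto-regressive approximations to non-stationary time series, with inference and applications. \emph{Ann. Statist.} 51; arXiv:2112.00693.

Ding, X. and Zhou, Z. (2024). On the partial autocorrelation function for locally stationary time series: characterization, estimation and inference. arXiv:2401.15778.

Giraud, C., Roueff, F. and Sanchez-Perez, A. (2015). Aggregation of predictors for nonstationary sub-linear processes and online adaptive forecasting of time varying autoregressive processes. \emph{Ann. Statist.} 43, 2412--2450.

Goodwin, G. and Sin, K. (1984). \emph{Adaptive Filtering, Prediction and Control}. Prentice-Hall.

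Haussler, D. and Opper, M. (1997). Mutual information, metric entropy and cumulative relative entropy risk. \emph{Ann. Statist.} 25, 2451--2492.

Hosking, J. (1981). Fractional differencing. \emph{Biometrika} 68, 165--176.

Jacobsen, A. and Cutkosky, A. (2024). Online linear regression in dynamic environments via discounting. arXiv:2405.19175.

Killick, R., Knight, M., Nason, G. and Eckley, I. (2020). The local partial autocorrelation function and some applications. arXiv:2004.12716.

Killick, R., Knight, M., Nason, G., Nunes, M. and Eckley, I. (2023). Automatic locally stationary time series forecasting with application to predicting U.K. gross value added time series under sudden shocks caused by the COVID pandemic. arXiv:2303.07772.

Kley, T., Preu\ss, P. and Fryzlewicz, P. (2019). Predictive, finite-sample model choice for time series under stationarity and non-stationarity. \emph{Electron. J. Stat.} 13; arXiv:1611.04460.

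Matz, G. and Hlawatsch, F. (2006). Nonstationary spectral analysis based on time-frequency operator symbols and underspread approximations. \emph{IEEE Trans. Inform. Theory} 52, 1067--1086.

Nason, G., von Sachs, R. and Kroisandt, G. (2000). Wavelet processes and adaptive estimation of the evolutionary wavelet spectrum. \emph{J. R. Stat. Soc. B} 62, 271--292.

Priestley, M. (1965). Evolutionary spectra and non-stationary processes. \emph{J. R. Stat. Soc. B} 27, 204--237.

Roueff, F. and Sanchez-Perez, A. (2018). Prediction of weakly locally stationary processes by auto-regression. \emph{ALEA} 15; arXiv:1602.01942.

Sharan, V., Kakade, S., Liang, P. and Valiant, G. (2018). Prediction with a short memory. \emph{Proc. 50th ACM Symposium on Theory of Computing}.

Vovk, V. (2001). Competitive on-line statistics. \emph{Int. Stat. Rev.} 69, 213--248.

\endgroup

\appendix

\section{Proofs from Section~\ref{sec:2}}

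\subsection{Proof of Proposition~\ref{prop:jensen}}\label{pf:jensen}

The lower bound is the concavity of $\log\det$. Both sides of the upper bound are invariant under congruence, so assume that $\ave_sA_s=\Id$. The quantity to be bounded is then
\[
\Delta=\ave_s\tr(A_s-\Id-\log A_s),
\]
an average of nonnegative terms.

Put $H_s=N^{-1}\sum_{u\le s}(A_u-\Id)$, so that $H_0=H_N=0$. Since $0\preceq N^{-1}\sum_{u\le s}A_u\preceq\Id$, we have $\|H_s\|\le1$. The matrix $M=(\Id-H_s/2)A_u$ therefore has positive eigenvalues, and $\tr(M-\Id)-\log\det M\ge0$. Rearranging, and using $-\log(1-x)-x\le x^2$ for $|x|\le1/2$, gives
\[
\tfrac12\tr\{H_s(A_u-\Id)\}\le\tr(A_u-\Id-\log A_u)+\tfrac14\|H_s\|_F^2 .
\]
Sum over $u\le s$ and divide by $N$. This yields $\frac12\|H_s\|_F^2\le\Delta+\frac14\|H_s\|_F^2$, so $\|H_s\|_F\le2\sqrt\Delta$.

For $x>0$ we have $x-1-\log x\le(x-1)\log x$. Summation by parts and \eqref{eq:emi} now give
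\begin{align*}
\Delta&\le\ave_s\tr\{(A_s-\Id)\log A_s\}
=\sum_{s<N}\tr\{H_s(\log A_s-\log A_{s+1})\}\\
&\le2\sqrt\Delta\sum_{s<N}d(A_s,A_{s+1}),
\end{align*}
and the result follows. \qed

\subsection{Proof of Theorem~\ref{thm:approx}}\label{pf:approx}

The lower bound holds because $V_\J\ge\ave_\J\sigma_t^2\ge\bar\sigma_\J^2$. For the upper bound, take $\J=\{1,\dots,N\}$ and write $v=v_{2K}$.

\emph{A: Reduction to determinants.} Let $\mathcal S=\{2-2K,\dots,N-K\}$, which has $N+K-1$ elements. Put $\bar D^k=\log\det\ave_{s\in\mathcal S}\Gamma_s^k$. By the Schur complement formula,
\[
\exp(\bar D^{k+1}-\bar D^k)=\min_{a\in\R^k}\ \ave_{s\in\mathcal S}\E\Big(X_{s+k}-\sum_{i=1}^ka_iX_{s+k-i}\Big)^2 .
\]
For $K\le k<2K$ we have $\mathcal S+k\supseteq\J$. Hence $\log V_\J\le K/N+\bar D^{k+1}-\bar D^k$. Averaging over these $k$ gives
\[
\log V_\J\le K/N+(\bar D^{2K}-\bar D^K)/K .
\]
The path $(\Gamma_s^{2K})_{s\in\mathcal S}$ has length at most $2N(2Kv)^{1/2}$. Apply the upper bound of Proposition~\ref{prop:jensen} to $\bar D^{2K}$ and the lower bound to $\bar D^K$. This gives
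\begin{equation}\label{eq:A1}
\log V_\J\le K/N+32N^2v+\ave_{s\in\mathcal S}\ell_s,\qquad
\ell_s=(D_s^{2K}-D_s^K)/K .
\end{equation}

\emph{B: Comparison with the innovation variances.} By \eqref{eq:D},
\[
|\ell_{s+1}-\ell_s|\le3\sqrt v,\qquad
\ell_s\le\mu_K+\ave_{0\le j<K}\log\sigma^2_{s+K+j}.
\]
The set $\J-K$ is obtained from $\mathcal S$ by deleting $K-1$ points. The range of $\ell$ on $\mathcal S$ is at most $3|\mathcal S|\sqrt v$, so the deletion changes its average by at most $3K\sqrt v$. Therefore
\begin{equation}\label{eq:A2}
\ave_{s\in\mathcal S}\ell_s\le3K\sqrt v+\mu_K+\ave_{0\le j<K}\log\bar\sigma^2_{\J+j}.
\end{equation}

Fix $0\le j<K$. Let $W(t)=\sum_{u=t+1}^{t+j}\log\sigma_u^2$ and $F(t)=D^{K+j}_{t+1-K}-D^K_{t+1-K}$. Again by \eqref{eq:D}, we have $F-K\mu_K\le W\le F$ and $|F(t+1)-F(t)|\le3K\sqrt v$. Thus
\begin{equation}\label{eq:A3}
\log(\bar\sigma^2_{\J+j}/\bar\sigma^2_\J)=\{W(N)-W(0)\}/N\le3K\sqrt v+\mu_K .
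\end{equation}
Combine \eqref{eq:A1}--\eqref{eq:A3}, and use $6K\sqrt v\le3(K/N)(1+N^2v)\le3K/N+3N^2v$. \qed

\section{Proofs from Section~\ref{sec:3}}

\subsection{Proof of Proposition~\ref{prop:gram}}\label{pf:gram}

By \eqref{eq:D}, $|D_s^k-D_t^k|\le2k$ whenever $|s-t|\le2N$. Jensen's inequality and Proposition~\ref{prop:jensen} therefore give the upper bound
\[
\E\log\det G\le\log\det\E G\le k\log N+D_t^k+6k .
\]

For the lower bound, let $s+k\in\J$ and $U=(X_s,\dots,X_{s+2k-1})$. Let $H$ be the $k\times k$ Hankel matrix $(U_{i+j-1})$. Up to reversal, its rows are $x_{s+k}^T,\dots,x_{s+2k-1}^T$. We shall prove that
\begin{equation}\label{eq:hankel}
\E\log(\det H)^2\ge k\log k+D_{s+k}^k-C\{(1+\kappa)k+I_{2k}\}.
\end{equation}
This suffices. Indeed, $\J$ contains $r=\lfloor N/k\rfloor\ge N/(2k)$ disjoint runs of $k$ times, with Hankel matrices $H_1,\dots,H_r$. Monotonicity and concavity of $\log\det$ give
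\[
\log\det G\ge k\log r+\ave_i\log(\det H_i)^2 .
\]

\emph{A: Diagonalising part of $H$.} Split $U=(u,u')$ into halves and put $w=u+u'$, so that $U=(u,-u)+(0,w)$. Let $\omega_1,\dots,\omega_k$ be the roots of $\omega^k=-1$. As $k$ is even, we may order them so that $\omega_{2i}=\bar\omega_{2i-1}$. Put $\xi_l=\sum_ju_j\omega_l^{1-j}$.

The $j$th entry of $(u,-u)$ is $k^{-1}\sum_l\xi_l\omega_l^{j-1}$. Its Hankel matrix is therefore $\Phi\,\mathrm{diag}(\xi)\,\Phi^T$, where $\Phi=(\omega_l^{j-1}/\sqrt k)_{j,l}$ is unitary. Consequently
\[
|\det H|=|\det\{\mathrm{diag}(\xi)+M(w)\}|
\]
for a matrix $M(w)$ that depends only on $w$. Put $\zeta_i=\xi_{2i-1}=\bar\xi_{2i}$, and regard $\zeta$ as a vector in $\R^k$. By Parseval's identity, $u\mapsto\zeta$ is $(k/2)^{1/2}$ times an orthogonal map.

\emph{B: A negative moment in the Gaussian case.} Let $P_0$ be the centred Gaussian law with the covariance of $U$. A subscript zero refers to this law. Let $p_i$ be the leading principal minor of order $2i$ of $\mathrm{diag}(\xi)+M(w)$, with $p_0=1$. Then
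\[
p_i=p_{i-1}|\zeta_i|^2+\alpha\zeta_i+\alpha'\bar\zeta_i+\alpha'',
\]
where all four coefficients depend only on $w,\zeta_1,\dots,\zeta_{i-1}$. Given these variables, $\zeta_i$ is a planar Gaussian vector with a nonrandom covariance $\Lambda_i$. Let $\lambda\ge(\det\Lambda_i)^{1/2}$ be the larger eigenvalue of $\Lambda_i$.

Condition also on the coordinate of $\zeta_i$ along the minor axis. The real part of $p_i/p_{i-1}$ then has the form $\lambda(Y-\beta)(Y-\beta')$, with $Y$ standard normal and $\beta,\beta'\in\mathbb C$. Since $\sup_\beta\E|Y-\beta|^{-1/2}<\infty$, the Cauchy--Schwarz inequality gives
\[
\E_0\big(|p_i|^{-1/4}\mid w,\zeta_1,\dots,\zeta_{i-1}\big)\le C|p_{i-1}|^{-1/4}(\det\Lambda_i)^{-1/8}.
\]
In particular, by induction, each $p_i$ is nonzero almost surely. Moreover $\prod_i\det\Lambda_i=\det\cov_0(\zeta\mid w)$. Iterating yields
\begin{equation}\label{eq:negmom}
\E_0|\det H|^{-1/4}\le C^k\big\{(k/2)^k\det\cov_0(u\mid w)\big\}^{-1/8}.
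\end{equation}

The map $(u,u')\mapsto(u,w)$ has determinant one, so
\[
\log\det\cov_0(u\mid w)=D_s^{2k}-\log\det\cov(w).
\]
By \eqref{eq:D}, $D_s^{2k}\ge D_s^k+D_{s+k}^k-I_k$. Also $\cov(w)\preceq2(\Gamma_s^k+\Gamma_{s+k}^k)$, and $\log(1+x)\le\log2+|\log x|$. Hence
\[
\log\det\cov(w)\le D_s^k+k\log4+\sqrt k\,d(\Gamma_s^k,\Gamma_{s+k}^k).
\]
The last term is at most $k^2\sqrt{v_k}\le k$. It follows that
\begin{equation}\label{eq:condcov}
\log\det\cov_0(u\mid w)\ge D_{s+k}^k-I_k-Ck .
\end{equation}

\emph{C: The general case.} Let $P$ be the law of $U$. The chain rule for entropy and (E) give
\[
\mathrm{KL}(P\,\|\,P_0)=\tfrac12\log\det(2\pi e\,\Gamma_s^{2k})-h(U)\le\tfrac12I_{2k}+2k\kappa .
\]
Apply the Donsker--Varadhan inequality $\E g\le\mathrm{KL}(P\,\|\,P_0)+\log\E_0e^g$ to $g=-\frac14\log|\det H|$, whose negative part is integrable. With \eqref{eq:negmom} and \eqref{eq:condcov}, this proves \eqref{eq:hankel}. \qed

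\subsection{Proof of Theorem~\ref{thm:upper}}\label{pf:upper}

Write $\bar\sigma_j^2=\bar\sigma^2_{B_j}$ and $\J_j=B_{j-1}\cup B_j$. Note that $L\delta\ge K\ge1$ and $JL\le n$.

\emph{A: Comparison coefficients.} For nonrandom $a$, define $r_j(a)$ by
\[
\E\|y_j-Z_ja\|^2=N_j\bar\sigma_j^2+r_j(a).
\]
Orthogonality and the arithmetic--geometric mean inequality show that
\[
r_j(a)\ge\sum_{t\in B_j}\E(\hat X_t-a^Tx_t)^2 .
\]
Let $a_j$ attain $V_{\J_j}$. By Theorem~\ref{thm:approx},
\begin{equation}\label{eq:twoblocks}
N_{j-1}\bar\sigma_{j-1}^2+N_j\bar\sigma_j^2+r_{j-1}(a_j)+r_j(a_j)\le|\J_j|\bar\sigma^2_{\J_j}(1+C\delta).
\end{equation}

Put $\Delta_j=\log(\bar\sigma_j^2/\bar\sigma_{j-1}^2)$ and $p=N_j/|\J_j|\in[1/2,2/3]$. The first two terms of \eqref{eq:twoblocks} sum to $|\J_j|\bar\sigma^2_{\J_j}\psi(\Delta_j)$, where $\psi(x)=(1-p)e^{-px}+pe^{(1-p)x}$. We have $\psi(0)=1$, $\psi'(0)=0$ and $\psi''\ge2/27$. Thus \eqref{eq:twoblocks} implies
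\begin{equation}\label{eq:small}
\Delta_j^2\le C\delta,\qquad r_{j-1}(a_j)+r_j(a_j)\le CL\delta\bar\sigma_j^2 .
\end{equation}
For $j\ge2$ it follows that
\begin{equation}\label{eq:adiff}
\E\|Z_{j-1}(a_j-a_{j-1})\|^2\le2r_{j-1}(a_j)+2r_{j-1}(a_{j-1})\le CL\delta\bar\sigma_j^2 .
\end{equation}

\emph{B: The variance path.} Choose integers $z_j$ such that $\eta_j=e^{z_j/\sqrt L}$ satisfies $|\log(\eta_j/\bar\sigma_j^2)|\le L^{-1/2}$. For $j\ge2$ and small $c_0$, \eqref{eq:small} gives
\[
\eta_{j-1}\le2\eta_j,\qquad -\log\varpi(z_j-z_{j-1})\le CL\delta .
\]
For $t\in B_1$, \eqref{eq:D} gives $|\log\var X_t|\le2L\sqrt{v_1}\le2$. Hence $|\log\bar\sigma_1^2|\le2+I_1$, and so $-\log\varpi(z_1)\le C(\log L+I_1)$.

Keeping only this path in the sum that defines $f^{K,L}$, we obtain
\begin{align}
-2\E\log f^{K,L}\le{}&\sum_{j=1}^J\Big\{N_j\log(2\pi\eta_j)+\frac{\E Q_j}{\eta_j}
+\E\log\frac{\det(G_j+\lambda_jG_{j-1})}{\det(\lambda_jG_{j-1})}\Big\}\notag\\
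&+C(n\delta+\log L+I_1).\label{eq:loss}
\end{align}

\emph{C: The residual terms.} Expand the quadratic that defines $Q_j$ about its minimiser, and drop a nonnegative term. This gives
\[
Q_j+\|Z_j(a_j-b_j)\|^2\le\|y_j-Z_ja_j\|^2+\lambda_j\|Z_{j-1}(a_j-b_{j-1})\|^2 .
\]
Put $e_j=\E\|Z_j(a_j-b_j)\|^2$ for $j\ge1$, and $e_0=0$. For $j\ge2$, \eqref{eq:adiff} shows that the last term has mean at most $e_{j-1}/2+CL\delta\bar\sigma_j^2$. For $j=1$, the vector $Z_0(b_0-a_1)$ is an orthogonal projection of $y_0-Z_0a_1$, so the last term has mean at most $CK\bar\sigma_1^2$. In all cases,
\[
\E Q_j+e_j\le N_j\bar\sigma_j^2+e_{j-1}/2+CL\delta\bar\sigma_j^2 .
\]
In particular, every $e_j$ is finite.

Divide by $\eta_j$ and sum. The terms in $e_j$ can be dropped, because $e_{j-1}/(2\eta_j)\le e_{j-1}/\eta_{j-1}$ for $j\ge2$. Using $x+e^{-x}\le1+x^2$ with $x=\log(\eta_j/\bar\sigma_j^2)\in[-1,1]$, we find
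\begin{equation}\label{eq:resid}
\sum_{j=1}^J\Big\{N_j\log(2\pi\eta_j)+\frac{\E Q_j}{\eta_j}\Big\}\le\sum_{t=1}^n\log(2\pi e\sigma_t^2)+Cn\delta .
\end{equation}

\emph{D: The determinant terms.} Take $c_0\le1/9$. Apply Proposition~\ref{prop:gram} to $\J_j$ and to $B_{j-1}$, with a common $t$. Since $\lambda_j\le1$, the $j$th determinant term in \eqref{eq:loss} is at most
\[
2K\log(1/\lambda_j)+C\{(1+\kappa)K+I_{4K}\}.
\]
Insert this bound and \eqref{eq:resid} into \eqref{eq:loss}. As $\log L\le CK\log(L/K)$ and $I_1\le nI_{4K}/L$, the bound \eqref{eq:oracle} follows. \qed

\subsection{A family of series that is hard to forecast}\label{pf:lower}

\begin{proposition}\label{prop:lower}
Let $k\ge1$, $0<\varepsilon\le1/4$ and $n\ge2k/\varepsilon^2$. There is a finite family of Gaussian series with $\var X_0=1$ and
\[
v_\infty\le C\varepsilon^6/k^2,\qquad m_t(0)\le C\varepsilon^2,\qquad m_t(k)=0\quad\text{for all }t,
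\]
on which every forecaster has average regret at least $c\varepsilon^2$.
\end{proposition}

\begin{proof}
\emph{A: Filters.} Let $p=\lceil k/2\rceil$, and let
\[
F(\omega)=p^{-1}\sum_{|j|<p}(1-|j|/p)e^{ij\omega}
\]
be the normalised Fej\'er kernel. Its $p$ translates by multiples of $2\pi/p$ are nonnegative and sum to one, and $F(0)=1$. For signs $\vartheta_l=\vartheta_{-l}$ indexed by $l\in\Z/p\Z$, define
\[
a_\vartheta(e^{i\omega})=e^{ip\omega}\sum_l\vartheta_lF(\omega-2\pi l/p).
\]
This is a real polynomial with powers in $\{1,\dots,2p-1\}\subseteq\{1,\dots,k\}$, and it is bounded by one on the unit circle. There are $\lfloor p/2\rfloor+1\ge k/4$ free signs.

The values of $a_\vartheta$ at the $p$th roots of unity are the $\vartheta_l$, and each residue class modulo $p$ contains at most two of its powers. By the discrete Parseval identity, the coefficient vectors therefore satisfy
\begin{equation}\label{eq:sep}
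\|a_\vartheta-a_{\vartheta'}\|^2\ge\frac1{2p}\sum_l(\vartheta_l-\vartheta_l')^2\ge\frac2k\,\mathrm{Ham}(\vartheta,\vartheta'),
\end{equation}
where $\mathrm{Ham}$ counts the free signs that differ.

\emph{B: Series.} Put $L=\lceil k/\varepsilon^2\rceil$ and $J=\lfloor n/L\rfloor$. Let $S$ be the lag operator on $\ell^2(\Z)$. Let $W_j$ multiply by $|\sin(\pi t/L)|$ on $[(j-1)L,jL]$ and by zero elsewhere. For $\theta=(\vartheta^1,\dots,\vartheta^J)$, define
\[
A_\theta=\Id-\varepsilon\sum_{j=1}^JW_j\,a_{\vartheta^j}(S),\qquad X=A_\theta^{-1}\xi,
\]
where $\xi$ is standard Gaussian white noise. This is a time-varying AR$(k)$ series with $\sigma_t=1$, $m_t(k)=0$, and $X_t=\xi_t$ for $t\le0$.

The $J$ summands have disjointly supported outputs, and each input coordinate affects at most two of them. The same is true when $W_j$ is replaced by $S^{-1}W_jS-W_j$, whose norm is at most $\pi/L$. Hence
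\[
\|\Id-A_\theta\|\le\sqrt2\,\varepsilon<\tfrac12,\qquad
\|S^{-1}A_\theta S-A_\theta\|\le\sqrt2\,\pi\varepsilon/L .
\]
The covariance operator $\Gamma=(A_\theta^TA_\theta)^{-1}$ thus has spectrum in $[4/9,4]$, and $\|S^{-1}\Gamma S-\Gamma\|\le C\varepsilon/L$. By \eqref{eq:segment},
\[
v_\infty\le C\varepsilon^2/L^2\le C\varepsilon^6/k^2 .
\]
Also $\var X_t=1+\var\{((\Id-A_\theta)X)_t\}\le1+C\varepsilon^2$, which bounds $m_t(0)$.

\emph{C: Regret.} We use the affinity argument of Haussler and Opper (1997). Let $f_\theta$ be the true conditional density of $(X_1,\dots,X_n)$, so that $nR_n(f,X)=\E_\theta\log(f_\theta/f)$. Put $g_\theta=f_\theta^{1/2}/\ave_{\theta'}f_{\theta'}^{1/2}$. We have $\ave_\theta g_\theta=1$, and the law of the past does not depend on $\theta$. Hence $\ave_\theta\E_\theta(g_\theta f/f_\theta)=1$. Two applications of Jensen's inequality give
\begin{equation}\label{eq:HO}
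\ave_\theta nR_n(f,X)\ge\ave_\theta\E_\theta\log g_\theta
\ge-\ave_\theta\log\ave_{\theta'}\mathcal A(\theta,\theta'),
\end{equation}
where $\mathcal A(\theta,\theta')=\E_\theta(f_{\theta'}/f_\theta)^{1/2}$.

Restrict the operators to the times $1-k,\dots,n$, and put $M=A_{\theta'}A_\theta^{-1}$. This matrix is unit lower triangular, and the eigenvalues $\lambda_i$ of $M^TM$ lie in $[1/9,9]$. The formula for the affinity of two Gaussian laws gives
\begin{align*}
-\log\mathcal A(\theta,\theta')&=\frac12\sum_i\log\frac{1+\lambda_i}{2\sqrt{\lambda_i}}
\ge c\sum_i(\lambda_i-1-\log\lambda_i)\\
&=c\|M-\Id\|_F^2\ge\tfrac49c\,\|A_\theta-A_{\theta'}\|_F^2 .
\end{align*}
Now $\sum_{t=1}^L\sin^2(\pi t/L)=L/2$, so \eqref{eq:sep} gives
\[
\|A_\theta-A_{\theta'}\|_F^2\ge(\varepsilon^2L/k)\,\mathrm{Ham}(\theta,\theta')\ge\mathrm{Ham}(\theta,\theta').
\]
Therefore $\ave_{\theta'}\mathcal A(\theta,\theta')\le\{(1+e^{-c})/2\}^r$, where $r$ is the total number of free signs. Since $r\ge Jk/4\ge n\varepsilon^2/16$, the result follows from \eqref{eq:HO}.
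\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}}\label{pf:minimax}

In both cases $K_*^2v=\rho^3$. For $\mathcal C$ we have $K_*=I/\rho\ge1$. For $\mathcal D$, let $k_0$ attain the minimum that defines $\rho$. Then $K_*\ge k_0\ge1$ and $\phi(k_0)\le\rho$.

\emph{Upper bound.} Take powers of two $K\in[K_*,2K_*)$ and $L\in[L_*,2L_*)$. Then $\mu_K\le\rho$, by \eqref{eq:muI} for $\mathcal C$ and by monotonicity of $\phi$ for $\mathcal D$. Also $K/L\le2\rho$ and $L^2v\le4\rho$. Hence $\delta\le7\rho\le c_0$ and $4K\le L\le n$, provided that $c$ is small and $C$ is large.

We have $I_{4K}\le K$ for $\mathcal C$, and $I_{4K}\le4K\phi(0)$ for $\mathcal D$. Finally,
\[
K\log(L/K)/n\le2\rho L_*\log(2/\rho)/n\le C\rho .
\]
The bound \eqref{eq:oracle} for $f^*$ is therefore at most $C\rho$.

\emph{Lower bound.} Apply Proposition~\ref{prop:lower} with $\varepsilon^2=c_1\rho$, where $c_1$ is a small absolute constant.

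For $\mathcal C$, take $k=\lceil K_*\rceil$. The family has $v_\infty\le Cc_1^3v$ and $I_\infty\le Ck\varepsilon^2\le2Cc_1I$. It therefore lies in $\mathcal C(v,I)$.

For $\mathcal D$, take the least $k\ge1$ with $\phi(k)\le(k^2v)^{1/3}$. Then $k\le\lceil K_*\rceil$ and $\rho\le2(k^2v)^{1/3}$, so the family has $v_\infty\le8Cc_1^3v$. Moreover $\rho\le2\phi(k-1)$. This follows from the minimality of $k$ if $k\ge2$, and from $\phi(0)\ge1$ if $k=1$. Thus $m_t(j)\le Cc_1\rho\le\phi(j)$ for $j<k$, while $m_t(j)=0$ for $j\ge k$. The family lies in $\mathcal D(v,\phi)$.

In both cases $2k/\varepsilon^2\le4L_*/c_1\le n$. Every forecaster therefore has regret at least $c\rho$ on some Gaussian member of the class. \qed

\end{document}
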